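# Minimax Regret Against the Optimal Policy in Lost-Sales Inventory Systems with Lead Times and Uncertain Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lost-sales inventory system with lead time $L$, unknown demand and supply distributions, and censored observations. We give an algorithm whose regret over $T$ periods against the optimal policy is $\tilde O(L+\sqrt T)$ for every $L$, and a lower bound that matches it up to logarithmic factors. This rate was known only for $L$ large enough that a constant order is essentially optimal. Our bound covers deterministic supply, random yield, random capacity and nonlinear supply. It needs no density, variance lower bound or stability margin. The main step shows that the system can be restarted at a cost independent of $L$, and that this forces the variance of the cost-to-go to be small.

## 1. Introduction

### 1.1 Model

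Let $T\ge2$ and $1\le L\le T$. We index orders by their due dates: $q_t\in[0,\bar q]$ is placed in period $t-L$, and $q_1=\dots=q_L=0$. Start with $I_0=0$. In period $t$:

1. The delivery $S_t=s(q_t,Z_t)$ arrives, and the stock becomes $y_t=I_{t-1}+S_t$.
2. The order $q_{t+L}$ is placed.
3. Demand $D_t$ occurs, leaving $I_t=(y_t-D_t)^+$. The cost is $hI_t+b(D_t-y_t)^+$.

We choose units so that $h=1$ and $D_t\in[0,1]$. Demands are i.i.d. with distribution function $F$. The shocks $Z_t$ are i.i.d. with distribution function $G$ on a known compact interval $\mathcal Z$, and are independent of the demands. The learner knows neither $F$ nor $G$. It sees only deliveries and sales $\min(y_t,D_t)$.

Let $r\ge1$ be a known integer. The supply function is known and has one of three types.

- **(Y) Random yield:** $s(q,z)=qz$ with $z\ge0$. The case $\mathcal Z=\{1\}$ is the *classical model*.
- **(C) Random capacity:** $s(q,z)=\min(q,z)$. Without loss, $\mathcal Z=[0,\bar q]$.
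- **(N) Nonlinear supply:** $s$ is continuous, $s(0,z)=0$, $1/r\le\partial_qs\le r$, and $s(q,\cdot)$ is strictly increasing for $q>0$.

These types cover all four supply functions of Chen, Jiang, Zhang and Zhou [5]. Their other two, $qz/(q+\alpha z^\rho)$ with $\rho\le1$ and $qk/(q+z)$, have type (N) when $\mathcal Z\subset(0,\infty)$. For the latter, use $-Z$ as the shock.

**Assumption A.** We have $s\le r$ and $\mathbb ED\ge1/r$. Also, $r$ consecutive orders of $\bar q$, arriving into an empty system, give stock at least $1$ in the last of these periods with probability at least $1/r$.

Some such $r$ exists whenever $\mathbb ED>0$ and $\mathbb P(s(\bar q,Z)>D)>0$. Otherwise, never ordering or always ordering $\bar q$ is optimal.

Let $\mathrm{OPT}_T$ be the least expected $T$-period cost over all nonanticipating policies that know $F,G$ and see uncensored data. The *regret* is the learner's expected cost minus $\mathrm{OPT}_T$.

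**The order cap.** The cap $\bar q$ applies to both the learner and the benchmark. It does not affect $\mathrm{OPT}_T$ if capacity never exceeds $\bar q$ in type (C), or if $\mathbb Es(\bar q,Z)\ge2b+1$. To see the latter, fix all other orders. A delivery $S$ with $n$ periods left adds at least $\sum_{j=1}^n(S-j)^+-b\min(S,n)$ to the cost. This is convex in $S$ and nonnegative for $S\ge2b+1$. By Jensen's inequality, any order with mean delivery at least $2b+1$ can be cancelled without loss.

In the classical model we take $\bar q=2b+1$. The benchmark is then unrestricted, and Assumption A only asks that $r\ge\max(2b+1,1/\mathbb ED)$.

### 1.2 Previous results

Most guarantees for positive lead times compare with a heuristic.

- **Base-stock benchmark.** Huh et al. [9] obtained $\tilde O(T^{2/3})$. Zhang, Chao and Shi [13] obtained $O(\sqrt T)$, with a constant exponential in $L$, and an $\Omega(\sqrt T)$ lower bound. Agrawal and Jia [1] obtained $\tilde O(L\sqrt T)$. Recent extensions [2, 14] keep this benchmark.
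- **Capped base-stock benchmark.** Lyu, Zhang and Xin [10] obtained a $\sqrt T$ rate.
- **Constant-order benchmark.** Chen et al. [5] obtained $\tilde O(L+\sqrt T)$ with uncertain supply. They assume a known, stable upper bound on the best constant order, and their constants depend on its stability margin.

Constant orders become optimal exponentially fast as $L$ grows [4, 7, 12]. So the bound of [5] also holds against the optimal policy when $L$ exceeds a distribution-dependent multiple of $\log T$. For fixed $L$, however, converging to a suboptimal heuristic gives linear regret.

Two recent papers compare with the optimal policy in episodic models. Han, Fan, Zhang and Zhou [8] obtain optimal rates for zero lead time. Wan, Sinclair, Shah and Wainwright [11] allow lead times. For demand with $d$ support points, their regret is $\tilde O(dH\sqrt K)$ over $K$ episodes of length $H$, with free resets. If each reset costs a constant, that bound gives at best $T^{2/3}$ for a continuing system.

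### 1.3 New results

**Theorem 1.** There are an absolute constant $C$ and an algorithm such that, for all $L$, $T$ and all instances satisfying Assumption A,
$$\mathrm{Regret}\le C\,(r+b+\log T)^C\,(L+\sqrt T).$$
The same bound holds with $\mathrm{OPT}_T$ replaced by $T$ times the optimal long-run average cost. If the learner starts with $L+\lceil\sqrt T\rceil$ independent uncensored samples of $(D,Z)$, the term $L$ can be dropped from the bound against $\mathrm{OPT}_T$.

**Theorem 2.** For every $b>0$ there is $c>0$ with the following property. In the classical model with $r=\lceil2b+2\rceil$ and any $1\le L\le T/2$, every learner has regret at least $c\,(L+\sqrt T/\log^2T)$ on some instance satisfying Assumption A.

The minimax regret is therefore $\tilde\Theta(L+\sqrt T)$, and the lead time enters only as a start-up cost. To our knowledge, this is the first $\tilde O(\sqrt T)$ bound against the optimal policy for the continuing system with a fixed positive lead time and general demand. It also improves the $L\sqrt T$ bounds above, although its benchmark is stronger.

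Theorem 1 is a statistical result. The algorithm solves at most $\sqrt T$ dynamic programs with known distributions, and we do not claim that it runs in time polynomial in $L$. We have not optimized $C$.

**Idea of the proof.** A short gap in deliveries, scheduled $L$ periods ahead, empties the system at cost $\tilde O(1)$. This lets us work in episodes of length $\sqrt T$. It also shows that the state visited by a good policy is, on average, only $\tilde O(1)$ worse than the best state. A second-moment identity turns this into a variance of $\tilde O(1)$ per period, whatever $L$ is. Convexity then bounds the error caused by censoring in terms of that variance.

We borrow several tools: pseudo-costs [1, 5], optimism through a lowered distribution function [8], total-variance arguments [3], and convexification of random capacity through the convex order [6].

## 2. Preliminaries

Set
$$\lambda=\lceil100\max(r,b,\log T)\rceil,\qquad H=\lceil\sqrt T\rceil,\qquad M=\lambda^7,\qquad w=\lambda^9.$$
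We write $X\lesssim Y$, or $X\le\tilde O(Y)$, if $X\le C\lambda^CY$ for an absolute constant $C$. An event is *negligible* if its probability is $\lesssim T^{-50}$. All costs and values below are $\lesssim T^2$ in absolute value, so negligible events contribute $\lesssim1$ to the expectations we take. We write $Pf=\int f\,dP$.

### 2.1 Value functions

Define the pseudo-cost $c_t=I_t-bS_t\ge-br$. Since $(D_t-y_t)^+=D_t-S_t+I_t-I_{t-1}$, the total cost equals
$$\sum_{t\le T}c_t+bI_T+b\sum_{t\le T}D_t.\tag{1}$$

For a model $\theta=(F,G)$ and a pipeline $p\in[0,\bar q]^L$, put $J_0=0$ and
$$\begin{aligned}
J_n(x,p)&=\mathbb E\big[-b\,s(p^1,Z)+V_n(x+s(p^1,Z),p^2,\dots,p^L)\big],\\
V_n(y,p^2,\dots,p^L)&=\min_q\mathbb E\big[(y-D)^++J_{n-1}((y-D)^+,p^2,\dots,p^L,q)\big],\\
v_n&=\min_pJ_n(0,p).
\end{aligned}$$
These functions are continuous. By dynamic programming, $J_n(x,p)$ is the least expected pseudo-cost of $n$ periods from leftover $x$ and pipeline $p$. This holds even among policies that see all past demands and shocks. Such a policy can *imitate* another by simulating it and copying its orders.

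The *canonical $n$-period policy* starts empty, with the lexicographically smallest minimizing pipeline, and always places the smallest minimizing order. We write $p_t=(q_{t+1},\dots,q_{t+L})$. Tildes refer to a second model $\tilde\theta=(\tilde F,\tilde G)$ on the same intervals.

**Lemma 1.**

(a) $J_n$ and $V_n$ are nondecreasing and $n$-Lipschitz in their first argument.

(b) For types (Y) and (C), they are convex in that argument.

(c) Suppose $\tilde F\le F$. For type (C), $\tilde G\le G$ implies $\tilde v_n\le v_n$. For types (Y) and (N), $\tilde G\ge G$ implies $\tilde v_n\le v_n+nbr\|\tilde G-G\|_\infty$.

*Proof.* Part (a) is immediate by induction.

We use one fact about the convex order. If $0\le Y\le Z\le\bar q$, choose $q$ with $\mathbb E\min(q,Z)=\mathbb EY$. Then $\min(q,Z)\le_{\rm cx}Y$. Indeed, $\mathbb E(a-\min(q,Z))^+$ equals $\mathbb E(a-Z)^+$ for $a\le q$, and equals $a-\mathbb EY$ for $a>q$. Both are at most $\mathbb E(a-Y)^+$.

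(b) For any $q,q'$ there is an order $q*q'$, with $q*q=q$, such that
$$s(q*q',Z)\le_{\rm cx}\tfrac12\big(s(q,Z)+s(q',Z)\big).$$
For (Y) take the average, and for (C) use the fact. We claim that
$$J_n\big(\tfrac{x+x'}2,p*p'\big)\le\tfrac12J_n(x,p)+\tfrac12J_n(x',p').$$
The claim for $n-1$, part (a) and convexity of $(y-D)^+$ give the analogous inequality for $V_n$. Taking equal pipelines shows that $V_n$ is convex in $y$. The convex-order relation then gives the claim for $n$. Finally, take $p=p'$.

(c) By (a), stochastically larger demand lowers the expectation that defines $V_n$.

For (Y) and (N), the shock under $\tilde G$ is stochastically smaller. This lowers the $V_n$ term in $J_n$, and raises the other term by at most $br\|\tilde G-G\|_\infty$. Induct on $n$.

For (C), couple $\tilde Z\ge Z$. The fact gives $\psi(q)$ with $\min(\psi(q),\tilde Z)\le_{\rm cx}\min(q,Z)$. By (b) and induction, $\tilde J_n(x,\psi(p))\le J_n(x,p)$. ∎

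Since $J_n(x,p)\ge v_n$, every policy satisfies
$$\mathbb E\sum_{t=a+1}^{a+n}c_t\ge v_n\quad\text{for all }a\ge0.\qquad\text{In particular, } v_{n+1}\ge v_n-br.\tag{2}$$

### 2.2 Close distributions

Call two laws *$\varepsilon$-close* if $|\sqrt{P(A)}-\sqrt{\tilde P(A)}|\le\sqrt\varepsilon$ for every half-line $A$.

**Lemma 2.** Let $P,\tilde P$ be $\varepsilon$-close laws on an interval, with $\varepsilon\ge1/T$. Let $f$ be monotone with oscillation at most $R$, and put $\sigma^2=\mathrm{Var}_Pf$. Then
$$\mathrm{Var}_{\tilde P}f\le2\sigma^2+2\varepsilon R^2,\qquad|Pf-\tilde Pf|\le\lambda(\sigma\sqrt\varepsilon+\varepsilon R).$$

*Proof.* The sets $\{\pm(f-Pf)>u\}$ are half-lines. Their probabilities $\tau_\pm(u)$ and $\tilde\tau_\pm(u)$ therefore satisfy $\tilde\tau\le2\tau+2\varepsilon$ and $|\tilde\tau-\tau|\le2\sqrt{\varepsilon\tau}+\varepsilon$.

Integrating the first inequality against $2u\,du$ over the range of $f$ gives the variance bound. For the mean, Chebyshev's inequality gives $\sqrt{\tau(u)}\le\min(1,\sigma/u)$. Splitting at $R/\sqrt T$, we get $\int_0^R\sqrt\tau\le R\sqrt\varepsilon+\frac\sigma2\log T$. Hence $|Pf-\tilde Pf|\le5\varepsilon R+2\sigma\sqrt\varepsilon\log T$. ∎

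Call two models *close* if their demand laws are $(16\lambda/H)$-close, and so are their shock laws.

## 3. Structure that does not depend on the lead time

**Lemma 3 (optimal policies hold little stock).** Consider the canonical $n$-period policy of a model $\tilde\theta$, where $n\le H$.

(a) If it is run under a model $\theta$ close to $\tilde\theta$, then $\{\max_{t\le n}I_t>M\}$ is negligible.

(b) Let $p_t$ be any pipeline it can generate. Starting from $(x,p_t)$ under $\tilde\theta$, we have $\tilde{\mathbb E}I_u\lesssim1+x$ for $t\le u\le\min(t+L,n)$.

*Proof.* **Step 1: cancelling an order.** Suppose $t\le n-\lambda$ and $q_t>0$. We claim that, given the state at which $q_t$ was chosen,
$$\tilde{\mathbb P}(I_{t-1}\ge\lambda)<1/100.$$
Cancel $q_t$ and imitate all other orders. No leftover increases. If $I_{t-1}\ge\lambda$, neither system loses sales in the next $\lambda$ periods, so each of those leftovers falls by $S_t$. Since $S_t$ is conditionally independent of $I_{t-1}$, the expected saving is at least
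$$\big(\lambda\tilde{\mathbb P}(I_{t-1}\ge\lambda)-b\big)\,\tilde{\mathbb E}S_t.$$
If the claim failed, this would be nonnegative. That contradicts the choice of the smallest minimizer.

A *block* is an interval $B\subset[1,n-\lambda]$ of at most $L$ periods. All its orders are fixed before it starts. Put $X_B=\sum_{u\in B}(s(q_u,Z_u)-D_u)$. With those orders frozen, let $m_B$ and $\sigma_B^2$ be the mean and variance of $X_B$ under $\tilde\theta$.

If $t$ is the last period of $B$ with $q_t>0$, then $X_B\le I_{t-1}+r$. If there is no such period, $X_B\le0$. So on every trajectory of the policy, the frozen law satisfies
$$\tilde{\mathbb P}(X_B\ge2\lambda)<1/100,\qquad\text{and hence}\qquad m_B\le2\lambda+2\sigma_B\tag{3}$$
by Chebyshev's inequality. If $B=(t-L,t]$ with $t>L$ and $q_t>0$, then $y_{t-L}+X_B\le I_{t-1}+r+1$. In that case the same argument gives
$$y_{t-L}+m_B\le2\lambda+2\sigma_B.\tag{4}$$

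**Step 2: variance forces negative drift.** The centered summands of $X_B$ are independent and bounded by $r+1$. By the Berry–Esseen theorem, the distribution function of $(X_B-m_B)/\sigma_B$ is within $(r+1)/\sigma_B$ of the standard normal one. If $\sigma_B\ge3\lambda$, it follows that $\tilde{\mathbb P}(X_B\ge m_B+\sigma_B)>1/10$. Then (3) forces $m_B\le-\lambda$.

Split any block greedily into blocks of variance between $9\lambda^2$ and $10\lambda^2$, and a remainder of variance below $9\lambda^2$. By (3), the remainder has mean at most $8\lambda$. Therefore
$$m_B\le9\lambda-\sigma_B^2/(10\lambda).\tag{5}$$

**Step 3: changing the model.** The sum $X_B$ has at most $2H$ terms, each a monotone function of one demand or shock with oscillation at most $r$. Apply Lemma 2 to each term and use Cauchy–Schwarz. Under $\theta$, the mean of $X_B$ is at most $m_B+\lambda^2\sigma_B+\lambda^3$, and its variance is at most $2\sigma_B^2+\lambda^3$. By Bernstein's inequality, with conditional probability at least $1-e^{-\lambda}$,
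$$X_B\le m_B+2\lambda^2\sigma_B+2\lambda^3.$$
Outside a negligible event this holds for all blocks. There are then two cases.

- If $\sigma_B\ge\lambda^4$, then (5) gives $X_B\le0$.
- If $\sigma_B<\lambda^4$, then (3) gives $X_B\le3\lambda^6$. When (4) applies, it gives $y_{t-L}+X_B\le3\lambda^6$.

We now show by induction that $I_t\le3\lambda^6$ for $t\le n-\lambda$. If $q_t=0$, then $I_t\le I_{t-1}$. Otherwise, unroll the recursion for $I_t$. It is the maximum of $0$, of sums $X_B$ over blocks ending at $t$, and, when $t>L$, of $I_{t-L}+X_{(t-L,t]}$. Each is at most $3\lambda^6$, by the two cases and $I_{t-L}\le y_{t-L}$. The last $\lambda$ periods add at most $\lambda r$. This proves (a).

For (b), we have $I_u\le x+\lambda r+\max_BX_B^+$, with the maximum over blocks in $(t,u]$. Apply Step 3 with $\theta=\tilde\theta$. ∎

If mean demand is at least $1/r$, Chernoff's bound shows that
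$$\{\text{the total demand of } w \text{ given periods is below }M+1\}\ \text{ is negligible.}\tag{6}$$

**Lemma 4 (restarts are cheap).** If $\tilde\theta$ has mean demand at least $1/r$ and $m+n\le H$, then $\tilde v_{m+n}-\tilde v_m-\tilde v_n\lesssim1$.

*Proof.* Use the canonical $m$-period policy, then $w$ periods with no orders due, and then the canonical $n$-period policy as if the system were empty. This is feasible because the initial pipeline of the last stage is deterministic, so it can be ordered in advance.

By Lemma 3(a) and (6), outside a negligible event the gap costs at most $wM$ and empties the system. Thus $\tilde v_{m+w+n}\le\tilde v_m+\tilde v_n+\tilde O(1)$. By (2), $\tilde v_{m+n}\le\tilde v_{m+w+n}+brw$. ∎

**Lemma 5 (near convexity).** Let $\tilde\theta$ have mean demand at least $1/r$, and let $p_t$ be a pipeline that its canonical $H$-period policy can generate. Then $\tilde J_{H-t}(\cdot,p_t)$ is the sum of a convex nondecreasing function and a function whose Lipschitz constant on $[0,y]$ is $\lesssim1+y$.

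*Proof.* Lemma 1 handles (Y) and (C), so consider (N). The orders for the next $\min(L,H-t)$ periods are fixed. The expected pseudo-cost of those periods is therefore convex and nondecreasing in the initial leftover $x$. Let $Q(x)$ be the least expected pseudo-cost of the remaining periods. By imitation, $Q$ is nondecreasing.

From $x+\delta\le y$, imitate the optimal policy for $x$, but cancel the first $r\delta$ units ordered for periods after $t+L$. Total deliveries fall by at most $r^2\delta$. The new leftover exceeds the original one by at most $(\delta-\text{deliveries removed so far})^+$. This is zero once the cancellation is complete.

Between period $t+L$ and that time, the new system receives nothing. By Wald's identity and Lemma 3(b), the expected number of those periods in which it holds stock is at most $r(\tilde{\mathbb E}I_{t+L}+1)\lesssim1+y$. Hence $Q(x+\delta)-Q(x)\lesssim(1+y)\delta$. ∎

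## 4. The algorithm

Put $n_0=L+H$ and $\eta=T^{-2}$. The schedule is described by due dates.

**Exploration.** After the first $L$ periods, run $\lambda^2n_0$ cycles. Each cycle has $r$ orders of $\bar q$, followed by a gap of $w$ periods with nothing due. Then wait $L$ periods. If this does not fit in the horizon, never order; the regret is then at most $bT\lesssim L+H$.

A period with stock at least $1$ reveals its demand. Let $\hat F_0$ be the empirical distribution of the first $n_0$ demands revealed in this way during exploration. If there are fewer, stop ordering. By Assumption A and Chernoff's bound, that event is negligible.

**Episodes.** Next run episodes of $H$ periods, each followed by a gap of $w$ periods. Run as many as fit, say $K\le T/H$, and order nothing for later periods.

Suppose episode $k$ occupies $(a_k,a_k+H]$. At the end of period $a_k-L$, build the model $\tilde\theta_k$ defined below. The orders due in the episode follow its canonical $H$-period policy.

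The policy is applied to a *book inventory* that starts each episode at zero. Physical stock is never below book stock, so book sales can be computed from observed sales. For types (Y) and (N), a zero order due in an episode is replaced by a positive order whose delivery is at most $\eta$. This reveals the shock, and the delivery is left off the books.

**The model.** Let
$$d(p,p')=\max\big(|\sqrt p-\sqrt{p'}|,\ |\sqrt{1-p}-\sqrt{1-p'}|\big).$$
The confidence interval for a frequency $\hat p$ from $n$ samples is $\{p\in[0,1]:d(p,\hat p)\le2\sqrt{\lambda/n}\}$. Its endpoints are continuous and nondecreasing in $\hat p$.

For a grid point $u\in\eta\mathbb Z\cap[0,1)$, let $N_k(u)$ count the periods so far in which physical stock exceeded $u$. Each such period reveals $\mathbf 1\{D_t\le u\}$, so together they give an interval for $F(u)$. For $0\le x<1$, let $\tilde F_k(x)$ be the largest lower endpoint among the interval for $\hat F_0(x)$ and the intervals at grid points $u\le x$. Set $\tilde F_k(1)=1$.

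For type (C), define $\tilde G_k$ in the same way, with orders in place of stock and $\bar q$ in place of $1$. Call its counts $N'_k$.

For types (Y) and (N), at least $n_0+(k-1)H-L=kH$ shocks have been seen. On $\mathcal Z$, let $\tilde G_k$ be the upper endpoint of the interval for the empirical distribution function of the first $kH$ of them.

**Validity.** Let $\Omega_k$ be the event that exploration succeeds and all intervals used for $\tilde\theta_k$ contain the true probabilities. This event is determined before the episode starts.

Its complement is negligible. Binary relative entropy is at least $d^2$, so Chernoff's bound gives $\mathbb P(d(p,\hat p)>\sqrt{\lambda/n})\le2e^{-\lambda}$. Whether a period joins a given sample is decided before the relevant demand or shock is drawn. Each sample is therefore an initial segment of an i.i.d. sequence, and we take a union bound over grid points and sample sizes. For a whole empirical distribution function, use the quantile transform and the points $j/n$. Monotonicity between these points adds at most $n^{-1/2}$ to $d$.

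On $\Omega_k$, the model $\tilde\theta_k$ is close to the true model and $\tilde F_k\le F$. So Lemmas 3–5 apply. For (Y) and (N), $\tilde G_k$ is moreover $16\lambda/(kH)$-close to $G$. Lemma 1(c) gives deterministic numbers $\beta_k\ge0$ with
$$\tilde v_n\le v_n+\beta_k\quad(n\le H),\qquad\beta_k\lesssim\sqrt{H/k},\qquad\sum_k\beta_k\lesssim\sqrt T.\tag{7}$$

For $x\in[0,1)$, let $u$ be the largest grid point with $u\le x$. Put $N_k(x)=N_k(u)$ and $\Delta(x)=F(x)-F(u)$, so that $\int\Delta\le\eta$. With $\varepsilon=16\lambda/N_k(u)$, we have
$$F(u)-\tilde F_k(u)\le2\sqrt{\varepsilon\min(F(u),1-F(u))}+\varepsilon.$$
The minimum is at most $2F(x)(1-F(x))+\Delta(x)$. Hence
$$0\le F(x)-\tilde F_k(x)\lesssim\sqrt{\frac{F(x)(1-F(x))}{N_k(x)}}+\frac1{N_k(x)}+\Delta(x).\tag{8}$$
For type (C), the same bound holds for $G-\tilde G_k$ with $N'_k$.

## 5. Proof of Theorem 1

From now on, $y_t,I_t,c_t$ are book quantities, and $t=1,\dots,H$ is time within an episode. We write $\mathbb E_{t-1}$ and $\mathrm{Var}_{t-1}$ for conditioning on the past through period $t-1$, under the true model. Define
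$$\langle X_t\rangle=\mathbb E\sum_{k\le K}\mathbf 1_{\Omega_k}\sum_{t\text{ in episode }k}X_t.$$

### 5.1 Reduction to one-step errors

Fix an episode on $\Omega_k$, and define
$$\begin{aligned}
U_t&=\tilde J_{H-t}(I_t,p_t)-\tilde v_{H-t},\\
f_t(x)&=(y_t-x)^++\tilde J_{H-t}((y_t-x)^+,p_t),\\
\phi_t(z)&=\tilde V_{H-t+1}(I_{t-1}+s(q_t,z),q_{t+1},\dots,q_{t+L-1}).
\end{aligned}$$
Here $U_t$ measures how much worse the current state is than the best state. We have $U_t\ge0$ and $U_0=U_H=0$. The function $f_t$ is nonincreasing and $H$-Lipschitz. The function $\phi_t$ is nondecreasing with oscillation at most $rH$.

The one-step errors are
$$e^D_t=Ff_t-\tilde Ff_t\ge0,\qquad e^Z_t=G\phi_t-\tilde G\phi_t,\qquad e^S_t=b\big(\tilde Gs(q_t,\cdot)-Gs(q_t,\cdot)\big).$$
Put $e_t=\mathbb E_{t-1}e^D_t+e^Z_t+e^S_t$. The policy is optimal for $\tilde\theta_k$, so $\phi_t(Z_t)=\tilde Ff_t$. The recursion for $\tilde J$ then gives
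$$\mathbb E_{t-1}[c_t+U_t]=U_{t-1}+\tilde v_{H-t+1}-\tilde v_{H-t}+e_t.\tag{9}$$

Let $\mathcal E=\langle e_t^+\rangle$ and $\mathcal V=\langle\mathrm{Var}_{t-1}U_t\rangle$. Summing (9) and using (7),
$$\langle c_t\rangle\le Kv_H+\mathcal E+\tilde O(\sqrt T).$$

Outside a negligible event, all $\Omega_k$ hold, all book leftovers are at most $M$, and every gap has demand at least $M+1$. Then every cycle and episode starts with no physical stock. Physical leftovers never exceed $M+1$, and within episodes they exceed book leftovers by at most $1/T$.

There are $\lesssim L+H$ periods outside episodes. By (2), the benchmark's expected pseudo-cost is at least $v_H$ in each episode. It is at least $-br$ in every other period. So (1) gives
$$\mathrm{Regret}\le\mathcal E+\tilde O(L+\sqrt T).\tag{10}$$
It remains to bound $\mathcal V$ and $\mathcal E$ in terms of each other.

### 5.2 Cheap restarts bound the variance

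**Lemma 6.** $\mathcal V\lesssim T+\sqrt T\,\mathcal E$.

*Proof.* Condition on the history before episode $k$, on $\Omega_k$. Put $\mathcal E_k=\sum_t\mathbb Ee_t^+$. Sum (9) up to time $t$. By (2) and (7), $\mathbb E\sum_{u\le t}c_u\ge\tilde v_t-\beta_k$. Therefore
$$\mathbb EU_t+\sum_{u\le t}\mathbb Ee_u^-\le(\tilde v_H-\tilde v_t-\tilde v_{H-t})+\beta_k+\mathcal E_k\lesssim1+\beta_k+\mathcal E_k,\tag{11}$$
where the last step is Lemma 4.

Since $U_0=U_H=0$ and $x^2-y^2\le2x(x-y)$,
$$\sum_t\mathbb E\,\mathrm{Var}_{t-1}U_t=\sum_t\mathbb E\big[U_{t-1}^2-(\mathbb E_{t-1}U_t)^2\big]\le2\sum_t\mathbb E\big[U_{t-1}(U_{t-1}-\mathbb E_{t-1}U_t)\big].$$
By (9) and (2),
$$U_{t-1}-\mathbb E_{t-1}U_t\le I_{t-1}+r+br+e_t^-.$$
Also $U_{t-1}\lesssim H(1+I_{t-1})$. To see this, compare with placing no further orders, and use Lemma 3(b) and $\tilde v_n\ge-brH$.

The event $I_{t-1}>M$ is negligible. Using (11), we conclude that
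$$\sum_t\mathbb E\,\mathrm{Var}_{t-1}U_t\lesssim1+\sum_t\mathbb EU_{t-1}+H\sum_t\mathbb Ee_t^-\lesssim H(1+\beta_k+\mathcal E_k).$$
Take expectations, sum over $k$, and use (7). ∎

### 5.3 The variance bounds the error

**Lemma 7.** $\mathcal E\lesssim\sqrt{T+\mathcal V}$.

*Proof.* **Separating demand from supply.** We have $f_t(D_t)=I_t+U_t+\tilde v_{H-t}$. Given the past, $I_t$ lies in an interval of length $r+1$. By the law of total variance,
$$\mathbb E_{t-1}\mathrm{Var}_Ff_t+\mathrm{Var}_{t-1}\big(\phi_t(Z_t)+e^D_t\big)=\mathrm{Var}_{t-1}f_t(D_t)\lesssim1+\mathrm{Var}_{t-1}U_t.$$
Lemma 2, with $\varepsilon=16\lambda/H$ and $R=H$, gives $(e^D_t)^2\lesssim1+\mathrm{Var}_Ff_t$. Thus
$$\langle\mathrm{Var}_Ff_t\rangle+\langle\mathrm{Var}_G\phi_t\rangle\lesssim T+\mathcal V.\tag{12}$$

**Counting.** Fix $x\in[0,1)$, and list in order all episode periods with $y_t>x$. Suppose the $j$th lies in episode $k$, and $\Omega_k$ holds. At most $L+H=n_0$ of the first $j$ periods came after $\tilde\theta_k$ was built. Exploration gives $N_k(x)\ge n_0$. Hence $j\le2N_k(x)$, and
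$$\big\langle\mathbf 1\{x<y_t\}/N_k(x)\big\rangle\le2(1+\log T).\tag{13}$$

**Demand error.** Put $g_t=-f_t'$. Then $0\le g_t\le H$, and $g_t(x)=0$ for $x>y_t$. Since $f_t(D)=f_t(1)+\int_0^1g_t(x)\mathbf 1\{D\le x\}\,dx$,
$$e^D_t=\int_0^1(F-\tilde F_k)\,g_t\,dx.$$

Let $A(x)=\int_0^xF$. If $f$ is convex and nonincreasing, then $g=-f'$ is nonnegative and nonincreasing. Therefore
$$\mathrm{Var}_Ff=2\iint_{u<x}F(u)(1-F(x))g(u)g(x)\,du\,dx\ge2\int_0^1A(1-F)g^2\,dx.$$
By Lemma 5, $f_t$ differs from such a function by one with Lipschitz constant $\lesssim1+y_t$. Since $\eta H^2\le1$,
$$\int_0^1(A+\eta)(1-F)g_t^2\,dx\lesssim\mathrm{Var}_Ff_t+(1+y_t)^2=:W_t.$$
Now apply (8), and then Cauchy–Schwarz with weight $A+\eta$:
$$e^D_t\lesssim\sqrt{W_t}\left(\int_0^1\frac{\mathbf 1\{x<y_t\}}{N_k(x)}\,\frac{F(x)}{A(x)+\eta}\,dx\right)^{1/2}+H\int_0^1\frac{\mathbf 1\{x<y_t\}}{N_k(x)}\,dx+H\eta.$$
Because $A'=F$, we have $\int_0^1F/(A+\eta)\le\log(1+1/\eta)\lesssim1$. By (12) and Lemma 3(a), $\langle W_t\rangle\lesssim T+\mathcal V$. Cauchy–Schwarz and (13) now give
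$$\langle e^D_t\rangle\lesssim\sqrt{T+\mathcal V}+H.$$

**Supply error, types (Y) and (N).** Here $\tilde G\ge G$, so $e^S_t\le0$. Lemma 2 gives
$$e^Z_t\lesssim\sqrt{\mathrm{Var}_G\phi_t/(kH)}+1/k.$$
By Cauchy–Schwarz and (12), $\langle e^Z_t\rangle\lesssim\sqrt{T+\mathcal V}+H$. Note that $e^Z_t\ge0$.

**Supply error, type (C).** Here $\tilde G\le G$, so $e^Z_t\le0$ and $e^S_t=b\int_0^{q_t}(G-\tilde G_k)\,dz\ge0$. By the counting argument, $N'_k(z)\ge j/2$ at the $j$th episode period with $q_t>z$. So (8) gives
$$\langle e^S_t\rangle\lesssim\bar q\sum_{j\le T}j^{-1/2}+T\eta\lesssim\sqrt T,$$
since $\bar q\le r$ for this type. Adding the demand and supply bounds proves the lemma. ∎

### 5.4 Conclusion

Lemmas 6 and 7 give $\mathcal E^2\lesssim T+\sqrt T\,\mathcal E$, so $\mathcal E\lesssim\sqrt T$. With (10), this proves the main bound.

By (1) and (2), every policy has long-run average cost at least $b\,\mathbb ED+v_H/H$. Moreover $Tv_H/H\ge Kv_H-br(T-KH)$. So (10) also holds for the long-run benchmark.

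Finally, suppose $n_0$ uncensored samples are given. Use them as the exploration data, and start the first episode in period $L+1$. Every policy has $c_t=0$ in the first $L$ periods. Only $\lesssim H$ other periods lie outside episodes, so the term $L$ disappears from (10). ∎

## 6. Proof of Theorem 2

**The term $L$.** Compare $D\equiv1$ with $D\equiv\frac12$. In both cases the optimum pays nothing after period $L$, and all policies pay the same up to then. Sales are zero in the first $L$ periods, so $Q_0=\sum_{t=L+1}^{2L}q_t$ has the same law in both instances. The two regrets are at least $b(L-\mathbb EQ_0)$ and $\mathbb EQ_0-L/2$. One of them is at least $\min(1,b)L/4$.

**The term $\sqrt T/\log^2T$.** This part holds even with uncensored demand. Constants $C_b,c_b>0$ depend only on $b$.

Let $D\in\{0,1\}$ with $\mathbb P(D=0)=p_\pm$, where $p_\pm/(1-p_\pm)=b(1\pm\varepsilon)$ and $0<\varepsilon\le\frac12$. Then $1-p_\pm\ge a:=1/(1+2b)$. Put $Q=\sum_{t\le T}q_t$ and $\Gamma=\mathbb E[\sum_tc_t+bI_T]$. By (1), regret is a difference of values of $\Gamma$.

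We have $I_t\ge\sum_{u\le t}q_u\mathbf 1\{D_u=\dots=D_t=0\}$, and $q_u$ is independent of $D_u,\dots,D_T$. Summing the geometric series,
$$\Gamma_\pm\ge\pm b\varepsilon\sum_u\big(1-p_\pm^{T-u+1}\big)\,\mathbb E_\pm q_u.$$
Never ordering has $\Gamma=0$. So the regret under $p_+$ satisfies $R_+\ge ab\varepsilon\,\mathbb E_+Q$. Under $p_-$ we have $\Gamma_-\ge-b\varepsilon\,\mathbb E_-Q$.

Under $p_-$, compare with the constant order $1/m$, where $m=\lceil C_b\log T\rceil\ge2/a$. Let $B_j$ be the sum of the last $j$ demands, and let $\ell_t$ be the length of the current run of zero demands. For this policy,
$$I_t\le\max_{j\ge0}\,(j/m-B_j)\le\ell_t/m+\sum_{j>m}(j/m-B_j)^+.$$
Chernoff's bound gives $\mathbb P(B_j<j/m)\le e^{-aj/8}$. For large $C_b$, it follows that $\mathbb EI_t\le b(1-\varepsilon)/m+1/T$. This policy therefore has $\Gamma\le-b\varepsilon(T-L)/m+C_b$. Hence
$$R_-\ge b\varepsilon\big(T/(2m)-\mathbb E_-Q\big)-C_b.$$

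The relative entropy between the two demand sequences is at most $C_bT\varepsilon^2$, and $0\le Q\le\bar qT$. By Pinsker's inequality, $\mathbb E_-Q-\mathbb E_+Q\le C_b\varepsilon T^{3/2}$. Choose $\varepsilon=c_b/(m\sqrt T)$ so that this is at most $T/(4m)$. Then
$$R_-+R_+/a\ge\frac{b\varepsilon T}{4m}-C_b\ge c_b\frac{\sqrt T}{\log^2T}-C_b.$$
This gives the second term for large $T$. For bounded $T$, the first part already implies it. Taking the worst of the four instances proves the theorem. ∎
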